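\documentclass[11pt]{article}
\usepackage[a4paper, total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\sloppy
\title{Anchoring and surface elasticity of nematics as the $\Gamma$-limit of a non-local mean-field free energy}
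\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the boundary conditions and the surface elasticity of a nematic liquid crystal from a non-local mean-field free energy, with nothing prescribed near the boundary. Whenever the molecular layer at a flat wall is stable, the energy minus its surface tension $\Gamma$-converges, for large samples, to the Oseen-Frank energy with strong homeotropic, conical or planar anchoring. The only other term is a surface integral that is linear in the curvature and contains no derivative of the director, and we give an exact formula for it. In particular there is no splay-bend ($K_{13}$) term. We prove stability for general kernels at weakly coupled walls, and for the free surface of a Maier-Saupe nematic with a weakly anisotropic kernel at low temperature. At the free surface all three kinds of anchoring occur. In the planar case the saddle-splay constant is $(K_1+2K_2)/3$ to first order in the anisotropy, rather than the Nehring-Saupe value $(K_1+K_2)/2$, and it is not a constant of the bulk material.
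\end{abstract}
\noindent\textbf{\textit{Keywords:}} Liquid crystals, Mean-field free energy, Anchoring, $K_{13}$ problem, Gamma convergence

\section{Introduction}

In mean-field theory at constant concentration, a nematic in a domain $\Omega\subset\R^3$ is described by an order parameter $b$ with free energy
\begin{equation}\label{eqMF}
\frac1{\e^2}\int_\Omega\psi_s(b)\,dx-\frac1{2\e^5}\int_\Omega\int_\Omega K\Big(\frac{y-x}\e\Big)b(x)\cdot b(y)\,dy\,dx .
\end{equation}
Here $\psi_s$ is the entropic singular potential \cite{BM}, $K$ is the pair interaction, and $\e$ is the ratio of its range to the size of the sample. As $\e\to0$ one expects the Oseen-Frank theory \cite{Frank} for a director $n$, with energy density
\begin{equation}\label{eqFrank}
\tfrac12\Big(K_1(\dv n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2+K_{24}\big(\tr(\nabla n)^2-(\dv n)^2\big)\Big).
\end{equation}
Liu and Wang \cite{LW} proved convergence of minimisers in the one-constant case. Taylor \cite{T1} proved $\Gamma$-convergence for general order parameters and anisotropic kernels, and later treated chiral mixtures \cite{T2}. Canevari and Taylor \cite{CT} obtained uniform convergence away from singularities. In these works the sample is periodic, or $b$ is prescribed on a neighbourhood of $\partial\Omega$.

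A real sample ends at a wall or a free surface, and the molecules there choose their own boundary condition. This raises two questions that a prescribed boundary region removes. The first is which anchoring they choose. The second concerns the elastic terms which are divergences. By Taylor expansion of a pair interaction, Nehring and Saupe \cite{NS} found a saddle-splay constant $K_{24}=(K_1+K_2)/2$, in the normalisation \eqref{eqFrank}, and a further splay-bend term $K_{13}\dv(n\dv n)$. Oldano and Barbero \cite{OB} observed that this term makes the energy unbounded below, since on the boundary it is linear in the normal derivative of a tilted director. This is known as the $K_{13}$ problem; see Day and Zarnescu \cite{DZ} for its analysis within the continuum theory.

Both questions have been studied at length by formal methods. Molecular expressions for anchoring energies appear in \cite{BGO}. Faetti, Nobili and Riccardi \cite{FN,FR} showed that missing neighbours produce further elastic and curvature terms at an interface. Yokoyama \cite{Y} argued from density functional theory that $K_{13}$ vanishes, while the derivation in \cite{PC} retains it. Rigorous derivations of anchoring are known for the isotropic-nematic interface in local theories \cite{LinWang,LWZ}. We know of none for a molecular energy.

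In this work we answer both questions by $\Gamma$-convergence. The difficulty is that the surface carries an energy of order $1/\e$, in a layer where $b$ is not in a bulk ground state, while elasticity appears at order one. The layer also couples linearly to tangential gradients, and for a general finite energy state the obvious bound on this coupling diverges like $\e^{-1/2}$. We show that the coupling is a non-local null Lagrangian, up to quadratic errors and a curvature term.

\subsection{Summary of the paper}

We write $K\qf{v}=Kv\cdot v$, $K_0=\int K$ and $\psi(b)=\psi_s(b)-\frac12K_0\qf b-c_0$, with $c_0$ such that $\min\psi=0$. We study
\begin{equation}\label{eqEnergy}
\begin{split}
E_\e(b)={}&\frac1{\e^2}\int_\Omega\psi(b)\,dx+\frac1{4\e^5}\int_\Omega\int_\Omega K\Big(\frac{y-x}\e\Big)\qf{b(x)-b(y)}\,dy\,dx\\
&+\frac1{\e^5}\int_\Omega\int_{\R^3\setminus\Omega}X\Big(\frac{y-x}\e,b(x)\Big)\,dy\,dx
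\end{split}
\end{equation}
over all measurable $b$. The function $X$ describes the exterior. For $X(z,b)=\frac12K(z)\qf b$, the energy is \eqref{eqMF} up to a constant, and we speak of a \emph{free surface}. A substrate adds its own interaction to $X$. The choice $X=0$ is a neutral wall, which compensates the missing neighbours.

The domain is bounded and smooth, with boundary $\Sigma$, inner normal $\nu$, shape operator $S=-\nabla\nu$, second fundamental form $\II(\zeta,\tau)=S\zeta\cdot\tau$ and $H=\tr S$. The bulk ground states form a manifold $\mm=\{m(n):n\in\mathbb S^2\}$. As in \cite{T1} we put $L\nabla b\cdot\nabla b=\int K(z)\qf{z\cdot\nabla b}\,dz$. By symmetry, $\frac14L\nabla m(n)\cdot\nabla m(n)$ has the form \eqref{eqFrank}, which defines the bulk Frank constants.

A \emph{layer} $u$ is an equilibrium at a flat wall which depends only on the depth. It has a surface tension $\gamma$, and its director far from the wall makes an angle $\alpha$ with the normal. It is \emph{stable} if it is a nondegenerate ground state of thick films. The definitions and standing assumptions are in Section \ref{secDef}. Our main result needs no smallness of the anisotropy or of the wall interaction.

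\begin{theorem}[$\Gamma$-convergence with a molecular wall]\label{thmMain}
Suppose that there is a stable layer, and let $\mg_\e=E_\e-\gamma|\Sigma|/\e$. Sequences with $\e\to0$ and $\mg_\e(b_\e)$ bounded above are precompact in $L^2(\Omega)$, and $\mg_\e$ $\Gamma$-converges in $L^2(\Omega)$ to
\[
\mg(b)=\frac14\int_\Omega L\nabla b\cdot\nabla b\,dx+\int_\Sigma\big(\kappa_1H+\kappa_2\II(n_\tau,n_\tau)\big)\,dp
\]
if $b=m(n)\in W^{1,2}(\Omega,\mm)$ and $|n\cdot\nu|=\cos\alpha$ on $\Sigma$, and to $+\infty$ otherwise. Here $n_\tau$ is the tangential part of $n$. The constants $\kappa_1,\kappa_2$ do not depend on $\Omega$ and are given by \eqref{eqKappa}.
\end{theorem}

The limit is not identically $+\infty$. A field making the angle $\alpha$ with $\nu$ and having finitely many vortices lies in $H^{1/2}(\Sigma,\mathbb S^2)$, and every such map has an extension in $W^{1,2}(\Omega,\mathbb S^2)$ \cite{HL}. Hence $\inf E_\e=\gamma|\Sigma|/\e+\min\mg+o(1)$, and almost minimisers converge along subsequences to minimisers of $\mg$.

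No derivative of $n$ appears in the surface integral, so there is no $K_{13}$ term. The deformation under the surface has molecular thickness, and we show that every sequence of bounded energy follows the profile $u$ there. For planar anchoring, $\alpha=\pi/2$, the limit is a constant plus the integral of \eqref{eqFrank} with $K_{24}$ replaced by
\[
K_{24}^{\rm eff}=K_{24}-2\kappa_2 .
\]

We then prove that stable layers exist, starting from either of two reference systems $(K^0,X^0)$ that prefer no direction at the wall. Each comes with an amplitude profile $\sigma$.
\begin{itemize}
\item[(A)] $K^0$ is any admissible kernel, $X^0=0$ and $\sigma=1$.
\item[(B)] The Maier-Saupe free surface. Here $b=Q$ is a traceless symmetric matrix, $K^0=\beta J\,\mathrm{Id}$ and $X^0=\frac12K^0\qf Q$. The function $J\ge0$ is smooth, radial and supported in the unit ball, with $J(0)>0$ and $\int J=1$. The inverse temperature $\beta$ is large, and $\sigma$ is given by Lemma \ref{lemMS}.
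\end{itemize}
For a kernel $K$ we write $\bar K(t)=\int_{\R^2}K(\zeta+te_3)\,d\zeta$.

\begin{theorem}[Stable layers]\label{thmStable}
In case (A) or (B), let $K=K^0+\delta K^1$ and $X=X^0+\delta X^1$. Here $K^1,X^1$ are smooth, frame indifferent and of range one, $\int K^1=0$, and $-CK^0\le K^1\le CK^0$. The function
\[
W(n)=\int_0^\infty\!\!\int_{z_3<-s}X^1(z,\sigma(s)m(n))\,dz\,ds+\frac14\int_0^\infty\!\!\int_0^\infty(\sigma(s)-\sigma(s'))^2\bar K^1(s'-s)\qf{m(n)}\,ds'ds
\]
depends only on the angle between $n$ and $e_3$. Suppose that on $[0,\pi/2]$ it has a unique minimum point $\alpha_0$, with $W''(\alpha_0)>0$. Then for every small $\delta>0$ there is a stable layer. Its angle tends to $\alpha_0$ as $\delta\to0$, and equals $\alpha_0$ if $\alpha_0\in\{0,\pi/2\}$.
\end{theorem}

The parameter $\delta$ stays fixed as $\e\to0$. Finally we consider the free surface for the frame indifferent kernels of \cite{T1},
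\begin{equation}\label{eqKernel}
K(z)\qf Q=\beta J(z)|Q|^2+\delta\Big(c_1J(z)|Q|^2+g(z)\big(c_2|Q\hat z|^2+c_3(\hat z\cdot Q\hat z)^2\big)\Big),\qquad \hat z=z/|z|.
\end{equation}
The function $g\ge0$ is smooth, radial, non-zero and compactly supported in $\{J>0\}\setminus\{0\}$, and $c_1$ is chosen so that the term of order $\delta$ has integral zero.

\begin{theorem}[The Maier-Saupe free surface]\label{thmMS}
Fix $\beta$ large. In each statement $c_2,c_3$ are fixed and $\delta>0$ is small.
\begin{enumerate}
\item If $c_3=0$ and $c_2\neq0$, Theorem \ref{thmMain} applies to \eqref{eqMF}. The anchoring is planar if $K_1>K_2$ and homeotropic if $K_1<K_2$.
\item For every $\alpha_0\in(0,\pi/2)$ there are $c_2,c_3$ for which Theorem \ref{thmMain} applies to \eqref{eqMF} with conical anchoring at an angle $\alpha_0+o(1)$.
\item In the planar case of part 1, $K_1-K_2$ is a positive multiple of $\delta$ and
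\[
K_{24}^{\rm eff}=\tfrac13(K_1+2K_2)+O(\delta^2).
\]
For the same kernel there are walls with planar anchoring for which $K_{24}^{\rm eff}$ is arbitrarily close to $\frac12(K_1+K_2)$.
\end{enumerate}
\end{theorem}

Section \ref{secFlat} constructs the null Lagrangian. Section \ref{secBounded} proves Theorem \ref{thmMain}, and Sections \ref{secStable} and \ref{secOF} prove the other two theorems. Our kernels are smooth and of finite range, which is more restrictive than in \cite{T1}. Outside the regimes of Theorem \ref{thmStable} stability remains a hypothesis, and we do not exclude patterned surface states there.

\subsection{Definitions and assumptions}\label{secDef}

The order parameter lies in a finite dimensional Euclidean space $V$ with an orthogonal action $R\mapsto[R]$ of $O(3)$, such that $[-I]=\mathrm{Id}$. For a skew matrix $A$ we write $[A]$ for the infinitesimal action.

\begin{assumption}
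\begin{enumerate}
\item $\psi_s$ is smooth and invariant on an open, bounded, convex, invariant set $\mq\subset V$. It tends to $+\infty$ at $\partial\mq$, and is $+\infty$ outside $\mq$.
\item $K$ is smooth, symmetric and supported in the unit ball, with $K\ge0$, $K(0)>0$ and $K(Rz)=[R]K(z)[R]^T$. In particular $K$ is even.
\item $\mm=\psi^{-1}(0)=m(\mathbb S^2)$, where $m(Rn)=[R]m(n)$, and $m(n)=m(n')$ only if $n'=\pm n$. The Hessian of $\psi$ is positive definite normal to $\mm$.
\item $X$ is smooth on $\R^3\times V$, vanishes for $|z|\ge1$, and $X(Rz,[R]b)=X(z,b)$.
\end{enumerate}
\end{assumption}

At depth $s$ from a flat wall with inner normal $\nu$, the local potential is
\[
P(s,\nu,b)=\psi(b)+\int_{z\cdot\nu<-s}X(z,b)\,dz .
\]

\begin{definition}
A \emph{layer} is a measurable map $u$ from $(0,\infty)$ to a compact subset of $\mq$ such that
\begin{equation}\label{eqEL}
\partial_bP(s,e_3,u(s))+\int_0^\infty\bar K(s'-s)\big(u(s)-u(s')\big)\,ds'=0 ,
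\end{equation}
and $|u(s)-m_*|\le Ce^{-3\theta s}$ for some $\theta>0$ and $m_*=m(n_*)$. We also require $[R]u=u$ whenever $Re_3=e_3$ and $[R]m_*=m_*$. The angle of the layer is given by $\cos\alpha=|n_*\cdot e_3|$, and its surface tension by
\[
\gamma=\int_0^\infty e(s)\,ds,\qquad e(s)=P(s,e_3,u(s))+\frac14\int_0^\infty\bar K(s'-s)\qf{u(s)-u(s')}\,ds' .
\]
\end{definition}

Let $\me=\{(Re_3,[R]m_*):R\in O(3)\}$, and write its points as $\xi=(\nu,\mu)$. The fibre $\me_\nu=\{m(n):|n\cdot\nu|=\cos\alpha\}$ is a circle, or a point if $\alpha=0$. For $\xi=(Re_3,[R]m_*)$ put $u_\xi=[R]u$ and $Z_\xi=u_\xi-\mu$. These are well defined and smooth in $\xi$, and $Z_\xi(s)$ and its derivatives in $\xi$ are $O(e^{-3\theta s})$.

A film is a set $D=(\R/\ell\mathbb Z)^2\times(0,h)$, with points $x=(p,s)$. Given a function $\Theta(s,b)$ and a measurable field $\xi(p)\in\me_{e_3}$, put
\begin{align*}
F_h(b)&=\int_D\big(P(s,e_3,b)+\Theta(s,b)\big)dx+\frac14\int_D\int_{\R^2\times(0,h)}K(y-x)\qf{b(x)-b(y)}\,dy\,dx,\\
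N_h(b,\xi)&=\int_D|b(p,s)-u_{\xi(p)}(s)|^2dx+\int_{(\R/\ell\mathbb Z)^2}\int_{|\zeta|<2}|\xi(p+\zeta)-\xi(p)|^2\,d\zeta\,dp .
\end{align*}
Cutting the layer at height $h$ leaves an exponentially small force on the top face, and the role of $\Theta$ is to balance it. We call $\Theta$ a \emph{top load} if it vanishes for $s<h-1$, is invariant under the maps $R$ fixing $e_3$, and has $C^2$ norm in $b$ at most $Ce^{-\theta h}$, with $C$ independent of $h$.

\begin{definition}
The layer is \emph{stable} if there is $k\ge0$ such that, for arbitrarily large $h$, there is a top load with
\begin{equation}\label{eqStable}
F_h(b)-F_h(u)\ge h^{-k}\inf_\xi N_h(b,\xi)
\end{equation}
for all sufficiently large $\ell$ and all $b:D\to\mq$. We call such $h$ admissible.
\end{definition}

Constants $c,C>0$ may change from line to line. They do not depend on $\e$, $h$, $\ell$ or the configuration, while $C_h$ may depend on $h$.

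\section{Flat walls}\label{secFlat}

\subsection{A non-local null Lagrangian}

We first separate the singular part of the potential. Choose $a_0>0$ and $T$ so that $\psi<T$ on the $a_0$-neighbourhood of $\mm$ and of all values of all $u_\xi$. Let $\chi$ be smooth and non-decreasing, with $\chi(t)\le t$, $\chi(t)=t$ for $t\le T$, and $\chi$ constant near $+\infty$. Then $\psi^\flat=\chi(\psi)$ is smooth on $V$ and is comparable to $\dist(\cdot,\mm)^2$ on bounded sets, and $\psi^\sharp=\psi-\psi^\flat\ge0$.

Given a depth $s$, a point $\xi=(\nu,\mu)\in\me$ and a value $b\in\mq$, we define $v$ and $w$ by
\begin{equation}\label{eqvw}
b=u_\xi(s)+v,\qquad w=\mu+v=b-Z_\xi(s).
\end{equation}
Thus $w$ is the configuration with the layer removed. Primes denote the same quantities at a second point. Comparing the Taylor remainders of $\psi^\flat$ at $u_\xi(s)$ and at $\mu$ gives
\begin{equation}\label{eqSite}
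\begin{gathered}
P(s,\nu,b)=P(s,\nu,u_\xi(s))+\partial_bP(s,\nu,u_\xi(s))\cdot v+q_0,\\
q_0=\psi^\flat(w)+\psi^\sharp(b)+r_0,\qquad|r_0|\le Ce^{-3\theta s}|v|^2 .
\end{gathered}
\end{equation}
The next lemma is the analogue for pairs. It writes the pair energy as a sum of terms depending on one point each, a term that vanishes at a flat wall, and a quadratic remainder.

\begin{lemma}\label{lemPair}
There are $\Phi(s,s',z;\xi)\in\R$ and $\lambda(s,s',z;\xi)\in\nu^\perp$, smooth in $(z,\xi)$, frame indifferent and zero for $|z|\ge1$, with $\Phi(s',s,-z;\xi)=-\Phi(s,s',z;\xi)$ and the following property. Put $d=u_\xi(s)-u_\xi(s')$ and
\[
G(s,s',z;\xi,v)=\tfrac12K(z)d\cdot v+\tfrac18K(z)\qf d+\Phi(s,s',z;\xi).
\]
Define $q$ and $r$ by $q=\frac14K(z)\qf{w-w'}+r$ and
\begin{equation}\label{eqPair}
\tfrac14K(z)\qf{b-b'}=G(s,s',z;\xi,v)+G(s',s,-z;\xi',v')+\lambda(s,s',z;\xi)\cdot(\nu'-\nu)+q .
\end{equation}
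Then for $|s-s'|\le1$, with $\Lambda=|\xi-\xi'|+|v|+|v'|$,
\begin{equation}\label{eqPairBounds}
|r|\le Ce^{-3\theta s}|\xi-\xi'|\Lambda,\qquad|q|+|\nabla_zq|\le C\Lambda^2,\qquad|\nabla_{\xi',v'}q|\le C\Lambda .
\end{equation}
Also $G$, $\lambda$ and their derivatives in $z$ are $O(e^{-3\theta s})$, and for skew $A$,
\begin{equation}\label{eqLambda}
\lambda\cdot A\nu=\tfrac{d}{dt}\big|_{t=0}\Phi(s,s',z;e^{tA}\xi)-\tfrac14K(z)d\cdot[A]\big(u_\xi(s)+u_\xi(s')\big).
\end{equation}
If $|Z_\xi(s)|\le\delta e^{-3\theta s}$ with $\delta\le1$, the constant in the bound for $r$ is $C\delta$.
\end{lemma}
\begin{proof}
Fix $s,s',z$ and consider the one-form on $\me$
\[
\omega=\tfrac14K(z)d\cdot\big(\partial_\xi u_\xi(s)+\partial_\xi u_\xi(s')\big).
\]
We claim that it is exact on each circle $\me_\nu$. Let $A$ generate the rotations about $\nu$. The integral of $\omega$ along $t\mapsto e^{tA}\xi$, $0\le t\le2\pi$, is
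\[
\tfrac\pi2K_{\rm av}\,d\cdot[A]\big(u_\xi(s)+u_\xi(s')\big),
\]
where $K_{\rm av}$ is the mean of $K(e^{tA}z)$. Let $\Pi$ be a reflection that fixes $\nu$ and $\mu$. Then $[\Pi]$ fixes $u_\xi$, commutes with $K_{\rm av}$ and anticommutes with $[A]$. So the integral equals its negative, and the claim follows.

Let $\Phi$ be the primitive of $\omega$ with mean zero on each fibre, or $\Phi=0$ if $\alpha=0$. It inherits smoothness, frame indifference and antisymmetry from $\omega$. The form $\partial_\xi\Phi-\omega$ vanishes along the fibres, so it equals $\lambda\cdot d\nu$ for a unique $\lambda\in\nu^\perp$. This gives \eqref{eqLambda}.

Expanding the squares shows that $r=0$ whenever $\xi=\xi'$. At $\xi=\xi'$ and $v=v'=0$, its derivative in $\xi'$ is
\[
-\tfrac12Kd\cdot\partial_\xi u_\xi(s')-\tfrac14Kd\cdot\big(\partial_\xi u_\xi(s)-\partial_\xi u_\xi(s')\big)+\partial_\xi\Phi-\lambda\cdot d\nu=0 .
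\]
Every term of $r$ contains a factor $Z$, since $b-b'=w-w'+Z_\xi(s)-Z_{\xi'}(s')$ and $d=Z_\xi(s)-Z_\xi(s')$. The bounds follow from Taylor's theorem.
\end{proof}

\subsection{Films}

We call $\xi(p)$ the \emph{best fit} to $b$ if it minimises $\int_0^h|b(p,s)-u_\xi(s)|^2ds$ for each $p$. It can be chosen measurable.

\begin{lemma}\label{lemFilm}
Suppose that $\Theta$ is a top load for which $u$ is a critical point of $F_h$. Then for all $b$ and $\xi$,
\begin{equation}\label{eqFilmId}
F_h(b)-F_h(u)=\int_Dq_0+\int_D\int_{\R^2\times(0,h)}q+O(e^{-\theta h})\int_D|v|^2 .
\end{equation}
If the layer is stable, $h$ is large and admissible, $\ell$ is large and $\xi$ is the best fit, then
\begin{equation}\label{eqFilmCoercive}
\int_Dq_0+\int_D\int_{\R^2\times(0,h)}q\ge ch^{-k}N_h(b,\xi).
\end{equation}
\end{lemma}
\begin{proof}
Insert \eqref{eqSite} and \eqref{eqPair} in $F_h$, and expand $\Theta$ to first order about $u_\xi$. The term in $\lambda$ is zero. Exchanging $x$ and $y$ in the second $G$ leaves $2G(s,s',y-x;\xi(p),v(x))$. The terms linear in $v$ cancel, because every $u_\xi$ is critical. For each $p$, the integral of $\Phi$ over $s$, $s'$ and the horizontal part of $y-x$ vanishes by antisymmetry. The remaining terms do not depend on $\xi(p)$ and add up to $F_h(u)$. This proves \eqref{eqFilmId}.

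A stable layer minimises $F_h$, so it is critical. For large $h$ we have $|\xi-\tilde\xi|\le C\|u_\xi-u_{\tilde\xi}\|_{L^2(0,h)}$. If $\xi$ is the best fit and $\tilde\xi$ is any field, this is at most $2C\|b(p,\cdot)-u_{\tilde\xi(p)}\|_{L^2(0,h)}$. Hence $N_h(b,\xi)\le CN_h(b,\tilde\xi)$, and \eqref{eqFilmCoercive} follows from \eqref{eqStable} and \eqref{eqFilmId}.
\end{proof}

\section{Bounded domains}\label{secBounded}

\subsection{Expansion of the energy}

Fix a small $d_0>0$, and let $\Omega'$ be the collar of points $x=p+\e s\nu(p)$ with $p\in\Sigma$ and $0<s<d_0/\e$. We write a second point as $y=p'+\e s'\nu(p')$, where $p'=\exp_p(\e\zeta)$, and put $z=(y-x)/\e$. If $|z|<1$, then $|s-s'|<1$ and $|\zeta|<2$.

Given $b$ and a measurable field $\xi(p)=(\nu(p),\mu(p))\in\me$, define $v,w$ by \eqref{eqvw} in $\Omega'$, and set $w=b$ elsewhere. Put
\begin{align*}
B_\e&=\frac1{\e^2}\int_\Omega\psi^\flat(w)+\frac1{4\e^5}\int_\Omega\int_\Omega K(z)\qf{w(x)-w(y)},\\
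Q_\e&=B_\e+\frac1{\e^2}\int_\Omega\psi^\sharp(b)+\frac1{\e^2}\int_{\Omega'}r_0+\frac1{\e^5}\int_{\Omega'}\int_{\Omega'}r,\\
\mn_\e&=\frac1\e\int_\Sigma\Big(\int_0^{d_0/\e}e^{-\theta s}|v|^2ds+\int_{|\zeta|<2}|\xi(p')-\xi(p)|^2d\zeta\Big)dp .
\end{align*}
For $\zeta\perp\nu$, let $A_\zeta$ be the skew map with $A_\zeta\nu=-S\zeta$ and $A_\zeta\tau=\II(\zeta,\tau)\nu$ for $\tau\perp\nu$. With $z_0=\zeta+(s'-s)\nu$, define
\begin{equation}\label{eqKappa}
\begin{split}
\kappa(\xi)={}&-H\int_0^\infty se(s)\,ds+\frac12\int_0^\infty\!\!\int_{\nu^\perp}\II(\zeta,\zeta)X(\zeta-s\nu,u_\xi(s))\,d\zeta\,ds\\
&-\frac14\int_0^\infty\!\!\int_0^\infty\!\!\int_{\nu^\perp}K(z_0)\big(u_\xi(s)-u_\xi(s')\big)\cdot[A_\zeta]\big(u_\xi(s)+u_\xi(s')\big)\,d\zeta\,ds'\,ds .
\end{split}
\end{equation}
This is linear in $S$ and frame indifferent, and $\xi$ is fixed by the reflection in a plane containing $\nu$ and $n$. Therefore $\kappa(\xi)=\kappa_1H+\kappa_2\II(n_\tau,n_\tau)$ for $\xi=(\nu,m(n))$, with constants $\kappa_1,\kappa_2$.

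\begin{proposition}\label{propExpand}
For all $b:\Omega\to\mq$ and all fields $\xi$,
\[
\Big|\mg_\e(b)-\int_\Sigma\kappa(\xi)\,dp-Q_\e\Big|\le C\big(\e+\sqrt{\e\mn_\e}\big).
\]
\end{proposition}
\begin{proof}
Let $Y_\e(x,b)$ be the difference between $\e^{-3}\int_{\R^3\setminus\Omega}X(z,b)\,dy$ and its flat value $\int_{z\cdot\nu<-s}X(z,b)\,dz$. It vanishes for $s>1$. Near $p$ the boundary is a graph with Hessian $\II$, so
\[
Y_\e(x,b)=\frac\e2\int_{\nu^\perp}\II(\zeta,\zeta)X(\zeta-s\nu,b)\,d\zeta+O(\e^2).
\]
By \eqref{eqSite} and \eqref{eqPair}, up to an exponentially small error from the inner edge of $\Omega'$,
\[
E_\e(b)-Q_\e=\frac1{\e^2}\int_{\Omega'}\big(P(s,\nu,u_\xi)+\partial_bP(s,\nu,u_\xi)\cdot v+Y_\e(x,b)\big)+\frac1{\e^5}\int_{\Omega'}\int_{\Omega'}\big(2G+\lambda\cdot(\nu'-\nu)\big).
\]
The right-hand side involves $b$ and $\xi$ only at $x$ and $p$, so we may expand it in $\e$ although they are merely measurable. Up to errors $O(\e^2(1+s)^2)$,
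\begin{gather*}
z=z_0+\tfrac\e2\big(A_\zeta z_0-(s+s')S\zeta\big),\qquad\nu'-\nu=\e A_\zeta\nu,\\
\e^{-1}dx=(1-\e Hs)\,ds\,dp,\qquad\e^{-3}dy=(1-\e Hs')\,d\zeta\,ds' .
\end{gather*}
All integrands are $O(e^{-3\theta s})$, so these errors contribute $O(\e)$.

At order $1/\e$, the terms linear in $v$ cancel by \eqref{eqEL} and the integral of $\Phi$ vanishes by antisymmetry. What remains is $\gamma|\Sigma|/\e$.

At order one we may set $v=0$, at a cost $C\int_\Sigma\int e^{-2\theta s}|v|\le C\sqrt{\e\mn_\e}$. The single integral then gives $-H\int sP(s,\nu,u_\xi)\,ds$ and the second term of \eqref{eqKappa}. With $G_0=\frac14K\qf d+2\Phi$ evaluated at $z_0$, the double integral gives
\[
\iiint\Big(\tfrac12\nabla_zG_0\cdot\big(A_\zeta z_0-(s+s')S\zeta\big)-H(s+s')G_0+\lambda\cdot A_\zeta\nu\Big)\,d\zeta\,ds'\,ds .
\]
Frame indifference of $\Phi$ shows that $\nabla_z\Phi\cdot A_\zeta z_0$ cancels the first term of \eqref{eqLambda}. The other two terms containing $\Phi$, and the term $\frac18\nabla_zK\qf d\cdot A_\zeta z_0$, are odd under $(s,s',\zeta)\mapsto(s',s,-\zeta)$ and integrate to zero. After integration by parts in $\zeta$, the remaining terms in $K\qf d$ give
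\[
-\frac H8\iiint(s+s')K\qf d=-\frac H4\iiint sK\qf d ,
\]
which completes the first term of \eqref{eqKappa}. The second term of \eqref{eqLambda} gives the third.
\end{proof}

\subsection{Estimates and compactness}

\begin{lemma}\label{lemPoincare}
Let $\bar w(p)=\int_0^1w(p+\e s\nu)\,ds$. For integers $0\le j\le d_0/\e$,
\[
\int_\Sigma\int_j^{j+1}|w(p+\e s\nu)-\bar w(p)|^2\,ds\,dp\le C(j+1)\e B_\e .
\]
\end{lemma}
\begin{proof}
We have $K\ge c\,\mathrm{Id}$ on a ball of some radius $c_*$. Take two points on the same normal whose values of $s$ differ by less than $c_*/4$. Compare $w$ at both with $w$ at a third point of $\Omega$ within distance $\e c_*/2$ of the first, and average over the third point. This bounds the integral of the squared difference by $C\e$ times the part of $B_\e$ at that depth. A chain of $O(j+1)$ such steps and the Cauchy-Schwarz inequality give the result.
\end{proof}

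From now on the layer is stable, $h$ is large and admissible, and $\xi(p)$ is the best fit to $s\mapsto b(p+\e s\nu)$ on $(0,h)$. Let $Q^h_\e$ and $B^h_\e$ be the parts of $Q_\e$ and $B_\e$ in which all points have $s<h$. Let $\mn^h_\e$ be $\mn_\e$ with its first inner integral replaced by $\int_0^h|v|^2ds$. Since $w=\mu+v$, Lemma \ref{lemPoincare} and the definitions give
\begin{equation}\label{eqNorms}
\mn_\e\le C(\mn^h_\e+B_\e),\qquad B^h_\e\le Ch\,\mn^h_\e .
\end{equation}
For $\rho>0$ put
\[
\osc_\rho(\xi)=\frac1{\rho^3}\iint_{\dist_\Sigma(p,p')<2\rho}|\xi(p)-\xi(p')|^2\,dp\,dp' .
\]
This is at most $C/\rho$, and it tends to zero with $\rho$ if $\xi\in H^{1/2}(\Sigma)$.

\begin{proposition}\label{propLower}
For $\rho$ small depending on $h$, and $\e$ small depending on $h$ and $\rho$,
\begin{equation}\label{eqLower}
Q_\e\ge ch^{-k}\mn^h_\e+(1-Ce^{-\theta h})(B_\e-B_\e^h)-C_h\big(\osc_\rho(\xi)+\rho\big).
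\end{equation}
\end{proposition}
\begin{proof}
We first bound $Q^h_\e$ by moving small discs of $\Sigma$ to a flat wall. Take $\e\le\rho^2$ and $\e h\le\rho$. Fix $p_0\in\Sigma$. On the geodesic disc of radius $\rho$ about $p_0$, choose rotations $R(p)$ with uniformly bounded derivative such that $R(p)\nu(p)=e_3$. Identify $T_{p_0}\Sigma$ with $\R^2$ by $R(p_0)$. For $|\hat p|<\rho/\e$ and $p=\exp_{p_0}(\e\hat p)$, set
\[
\hat b(\hat p,s)=[R(p)]\,b(p+\e s\nu),\qquad\hat\xi(\hat p)=R(p)\xi(p).
\]
Let $\xi_*$ be one of the values of $\hat\xi$, to be chosen below. Outside the disc put $\hat\xi=\xi_*$ and $\hat b=u_{\xi_*}$, and extend with period $4\rho/\e$. Then $\hat\xi$ is the best fit to $\hat b$, so \eqref{eqFilmCoercive} applies.

Inside the disc the densities $q_0$ of $b$ and $\hat b$ agree. To compare the pair densities, apply $R(p)$ to every argument of $q$. Then $z$ differs from its flat value by $O(\rho)$, and $(\xi',v')$ differs from its flat value by $O(\e)$. By \eqref{eqPairBounds} the two densities differ by at most
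\[
C(\rho\Lambda^2+\e\Lambda+\e^2)\le C(\rho\Lambda^2+\e^2/\rho).
\]
The Jacobians are $1+O(\rho)$.

Multiply \eqref{eqFilmCoercive} by $\e/(\pi\rho^2)$ and integrate over $p_0\in\Sigma$. Each point, and each interacting pair, lies over the disc for a set of centres of area $\pi\rho^2(1+O(\rho))$. The terms inside the discs therefore give $Q^h_\e$, with an error at most
\[
C_h\rho\,(\mn^h_\e+\Psi+1),\qquad\Psi=\frac1{\e^2}\int_{s<h}\psi^\sharp(b).
\]
The right-hand side of \eqref{eqFilmCoercive} gives at least $ch^{-k}\mn^h_\e-C\e$. Here we use that differences of $\xi$ over $|\zeta|<2$ are controlled by those over $|\zeta|<1$, by inserting the midpoint.

Outside the discs both densities vanish. A pair crossing the rim contributes at most $C(|\hat\xi-\xi_*|^2+|v|^2)$, evaluated at its inner point. A given $p$ is within $O(\e)$ of the rim for a set of centres of area $O(\e\rho)$. So the terms in $v$ add up to at most $C_h(\e/\rho)\mn^h_\e$. Choose $\xi_*=R(p'')\xi(p'')$, with $p''$ giving no more than the average contribution over the disc. Then the terms in $\xi$ add up to at most
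\[
C_h\,\frac{\e\rho}{\e\rho^4}\iint_{\dist_\Sigma(p,p'')<2\rho}\big(|\xi(p)-\xi(p'')|^2+\rho^2\big)\le C_h\big(\osc_\rho(\xi)+\rho\big).
\]
Finally $\Psi\le Q^h_\e+C_h\mn^h_\e$ by \eqref{eqSite} and \eqref{eqPairBounds}. For small $\rho$ we conclude that
\[
Q^h_\e\ge ch^{-k}\mn^h_\e-C_h\big(\osc_\rho(\xi)+\rho\big).
\]

The terms $r_0$ and $r$ not included in $Q^h_\e$ have $s>h-1$. By \eqref{eqNorms} their total size is at most
\[
Ce^{-\theta h}\mn_\e\le Ce^{-\theta h}\big(h\mn^h_\e+B_\e-B^h_\e\big).
\]
Since $\psi^\sharp\ge0$, this proves \eqref{eqLower} for large $h$.
\end{proof}

\begin{proposition}[Compactness]\label{propCompact}
Suppose that $\mg_\e(b_\e)\le C$ along a sequence $\e\to0$. Then $\mn_\e+B_\e$ is bounded. Along a subsequence, $b_\e\to b\in W^{1,2}(\Omega,\mm)$ in $L^2(\Omega)$, and $\xi_\e\to\xi_0=(\nu,b|_\Sigma)$ in $L^2(\Sigma)$. In particular $b|_\Sigma\in\me_\nu$ almost everywhere. Moreover,
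\begin{gather}
\liminf_{\e\to0}\,(B_\e-B^h_\e)\ge\frac14\int_\Omega L\nabla b\cdot\nabla b,\label{eqBulkLiminf}\\
\int_\Sigma\int_0^{d_0/\e}e^{-\theta s}\big|b_\e(p+\e s\nu)-u_{\xi_0(p)}(s)\big|^2ds\,dp\to0.\label{eqProfile}
\end{gather}
\end{proposition}
\begin{proof}
Fix $\rho$. By \eqref{eqLower} and \eqref{eqNorms}, $Q_\e\ge C_h^{-1}(\mn_\e+B_\e)-C_h/\rho$. Proposition \ref{propExpand} then bounds $\mn_\e+B_\e$. Also $w_\e-b_\e\to0$ in $L^2$, by the decay of $Z$.

In the interior we argue as in \cite{BBM,T1}. Let $\varphi$ be a mollifier supported where $K\ge c\,\mathrm{Id}$, and let $\varphi_\e$ be its rescaling. For $\Omega''\Subset\Omega$,
\[
\|\nabla(\varphi_\e*w_\e)\|^2_{L^2(\Omega'')}+\e^{-2}\|\varphi_\e*w_\e-w_\e\|^2_{L^2(\Omega'')}\le CB_\e ,
\]
with $C$ independent of $\Omega''$. As $w_\e$ is uniformly bounded, a subsequence converges in $L^2(\Omega)$ to some $b\in W^{1,2}$. The bound on $\int\psi^\flat(w_\e)$ gives $b\in\mm$. The functions $K(z)^{1/2}(w_\e(x+\e z)-w_\e(x))/\e$ are bounded in $L^2(\Omega''\times\R^3)$ and converge weakly to $K(z)^{1/2}z\cdot\nabla b(x)$. Lower semicontinuity of the norm and exhaustion of $\Omega$ give \eqref{eqBulkLiminf}.

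At the boundary, $\|\bar w_\e-\mu_\e\|^2_{L^2(\Sigma)}\le C\e\mn_\e$. By Lemma \ref{lemPoincare}, $\bar w_\e$ is within $C\sqrt{\eta B_\e}$ in $L^2(\Sigma)$ of the average of $w_\e$ along normals of length $\eta$, for $\e<\eta<d_0$. Letting $\e\to0$ and then $\eta\to0$ gives $\mu_\e\to b|_\Sigma$. Together with $\e\mn_\e\to0$ this gives \eqref{eqProfile}.
\end{proof}

\subsection{The $\Gamma$-limit}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Compactness is contained in Proposition \ref{propCompact}. For the liminf inequality, let $b_\e\to b$ with $\mg_\e(b_\e)$ bounded above. Fix a large admissible $h$ and a small $\rho$. Since $\xi_\e\to\xi_0$ in $L^2(\Sigma)$, Propositions \ref{propExpand}, \ref{propLower} and \ref{propCompact} give
\[
\liminf_{\e\to0}\mg_\e(b_\e)\ge\int_\Sigma\kappa(\xi_0)+\frac{1-Ce^{-\theta h}}4\int_\Omega L\nabla b\cdot\nabla b-C_h\big(\osc_\rho(\xi_0)+\rho\big).
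\]
The field $\xi_0$ lies in $H^{1/2}$ and does not depend on $h$. Let $\rho\to0$ and then $h\to\infty$.

For the limsup inequality, let $\mg(b)<\infty$. We apply Proposition \ref{propExpand} with $\xi=(\nu,b|_\Sigma)$. In $\Omega'$ put $v^0=b(p+\e s\nu)-b(p)$, and define
\[
b_\e=\begin{cases}u_{\xi(p)}(s)+v^0&\text{in }\Omega'\cap\{|v^0|<a_0\},\\ b&\text{elsewhere.}\end{cases}
\]
Then $b_\e\to b$ in $L^2$ and $\psi^\sharp(b_\e)=0$. In $\Omega'$ we have $|v_\e|\le C|v^0|$ and $|w_\e-b|\le Ce^{-3\theta s}|v^0|$. By the Cauchy-Schwarz inequality along normals and dominated convergence,
\[
\frac1\e\int_\Sigma\int_0^{d_0/\e} e^{-\theta s}|v^0|^2\le C\int_0^\infty se^{-\theta s}\int_{\dist(x,\Sigma)<\e s}|\nabla b|^2\,dx\,ds\to0 .
\]
The second part of $\mn_\e$ is at most $C\osc_\e(\xi)$, which also tends to zero. Hence $\mn_\e\to0$, so the terms $r_0$ and $r$ vanish in the limit, and $\|w_\e-b\|_{L^2}=o(\e)$. It follows that $Q_\e$ has the same limit as $\frac14\e^{-5}\iint K(z)\qf{b(x)-b(y)}$. Extend $b$ to $W^{1,2}(\R^3,V)$. Strong convergence of its difference quotients shows that this limit is $\frac14\int_\Omega L\nabla b\cdot\nabla b$.
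\end{proof}

\section{Existence of stable layers}\label{secStable}

\subsection{The reference systems}

We divide by the amplitude and write $b=\sigma U$, in the manner of Lassoued and Mironescu \cite{LM}. With $\sigma=\sigma(s)$ and $\sigma'=\sigma(s')$,
\[
K\qf{\sigma U-\sigma'U'}=\sigma\sigma'K\qf{U-U'}+\sigma(\sigma-\sigma')K\qf U+\sigma'(\sigma'-\sigma)K\qf{U'}.
\]
So the flat energy keeps its form, with kernel $\sigma\sigma'K$ and potential
\[
\hat P(s,U)=P(s,e_3,\sigma U)+\frac\sigma2\int_0^\infty(\sigma-\sigma')\bar K(s'-s)\qf U\,ds'=\hat P^0(s,U)+\delta\hat P^1(s,U).
\]
Here $\hat P^0$ belongs to the reference system, and $\psi$ does not depend on $\delta$ because $\int K^1=0$. We use the following properties of the reference system:
\begin{equation}\label{eqRef}
\begin{gathered}
\tfrac12\le\sigma\le1,\qquad1-\sigma(s)\le Ce^{-\theta_0s}\ \text{ for some }\theta_0>0,\\
\hat P^0(s,U)-\hat P^0(s,\mu)\ge c\dist(U,\mm)^2\quad\text{for all }\mu\in\mm .
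\end{gathered}
\end{equation}
In case (A) they are clear, since $\hat P^0=\psi$.

In case (B), $\psi_s(Q)$ is the minimum of $\int f\ln f$ over probability densities $f(p)$ on $\mathbb S^2$ with $\int(p\otimes p-\frac13I)f=Q$. The minimiser is proportional to $\exp(p\cdot\nabla\psi_s(Q)p)$, and $\nabla^2\psi_s(Q)$ is the inverse of the covariance of $p\otimes p$ under it.

\begin{lemma}\label{lemMS}
For large $\beta$, case (B) satisfies the standing assumptions with $m(n)=a_\infty(n\otimes n-\frac13I)$, and there is $\sigma$ satisfying \eqref{eqRef}. Moreover $\|1-\sigma\|_{L^2(0,\infty)}\to0$ as $\beta\to\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal S(t)$ be the mean of $\frac32(p\cdot n)^2-\frac12$ under the density proportional to $e^{t(p\cdot n)^2}$. By Laplace's method, $\mathcal S(t)\to1$ and $0<\mathcal S'(t)=O(t^{-2})$ as $t\to\infty$.

Consider $\psi_s(Q)-\frac\tau2|Q|^2$ for large $\tau$. All its critical points are uniaxial \cite{FS,LZZ}, and its minimisers satisfy $|Q|^2\to\frac23$ as $\tau\to\infty$. So the minimisers are the tensors $a(n\otimes n-\frac13I)$, where $a$ is the unique solution of $a=\mathcal S(\tau a)$ in $[\frac12,1]$. By axial symmetry the covariance does not couple the directions tangent and normal to this manifold. In the normal directions it is $O(\tau^{-2})$, since only the components of $p\otimes p$ perpendicular to $n$ enter. The normal Hessian is therefore at least $c\tau^2-\tau>0$. Taking $\tau=\beta$ gives the first claim and defines $a_\infty$.

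For $a:(0,\infty)\to[\frac12,1]$, extended by zero, we have $\bar J*a\ge\frac14$ on $(0,\infty)$. Hence for large $\beta$ the map $a\mapsto\mathcal S(\beta\bar J*a)$ is a monotone contraction of this set in $L^\infty$, with constant at most $\frac12$. Its fixed point satisfies $\mathcal S(\beta/4)\le a\le a_\infty$ and
\[
\sup_{s>j+1}|a-a_\infty|\le\tfrac12\sup_{s>j}|a-a_\infty|,\qquad j\ge0 .
\]
Put $\sigma=a/a_\infty$. The stated bounds on $\sigma$ follow. A direct calculation gives
\[
\hat P^0(s,U)=\psi_s(\sigma U)-\tfrac12\tau(s)|\sigma U|^2-c_0,\qquad\tau=\beta(\bar J*a)/a\in[\beta/4,2\beta].
\]
Since $a(s)=\mathcal S(\tau(s)a(s))$, this is minimised exactly on $\mm$, nondegenerately. The growth is uniform in $s$ because $\tau$ ranges in a compact set.
\end{proof}

We subtract a function of $s$ so that $\hat P^0=0$ on $\mm$. The function $\hat P^1$ and its derivatives in $U$ are $O(e^{-\theta_0s})$, and $\int_0^\infty\hat P^1(s,m(n))\,ds=W(n)$. We also regard $W$ as a function on $\mm$. In the rest of this section constants do not depend on $\delta$.

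\subsection{Construction of the layer}

\begin{proposition}\label{propLayer}
Under the hypotheses of Theorem \ref{thmStable}, for small $\delta$ there is a layer $u=\sigma\hat u$ with $|\hat u(s)-m_*|\le C\delta e^{-3\theta s}$, where $\theta>0$ does not depend on $\delta$. Its angle is $\alpha_0+O(\sqrt\delta)$, and equals $\alpha_0$ if $\alpha_0\in\{0,\pi/2\}$.
\end{proposition}
\begin{proof}
Take $n_0$ at angle $\alpha_0$ to $e_3$. Let $V_0$ be the subspace fixed by all $R$ that fix $e_3$ and $m(n_0)$, and let $\mathcal K$ be a small closed ball in $V_0$ centred at $m(n_0)$. The set $\mm\cap\mathcal K$ is a point if $\alpha_0\in\{0,\pi/2\}$. Otherwise it is an arc of a meridian, which meets $\partial\mathcal K$ transversally. In both cases the distances to $\mm$ and to $\mm\cap\mathcal K$ are comparable on $\mathcal K$.

We minimise
\[
\int_0^\infty\hat P(s,U)\,ds+\frac14\int_0^\infty\!\!\int_0^\infty\sigma\sigma'\bar K(s'-s)\qf{U-U'}\,ds'ds
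\]
over $U:(0,\infty)\to\mathcal K$. The Hessian of $\hat P^0$ at $m(n_0)$ is non-negative, and $\bar K$ is positive definite near $0$. So, for small $\mathcal K$ and $\delta$, the functional on any interval $(0,t)$ with $t\ge1$ is a uniformly convex local term plus a compact bilinear term. The direct method gives a minimiser $\hat u$.

We obtain decay by hole filling \cite{Widman}. Let $t_j$ be the part of the energy, without the term $\delta\hat P^1$, in which all points have $s>j$. Let $\mu_j\in\mm\cap\mathcal K$ be nearest to the mean of $\hat u$ on $(j,j+1)$. By \eqref{eqRef} and chaining as in Lemma \ref{lemPoincare},
\[
\int_j^{j+2}|\hat u-\mu_j|^2\le C(t_j-t_{j+2}),\qquad\int_i^{i+1}|\hat u-\mu_j|^2\le C(i-j+1)t_j\quad(i\ge j).
\]
Comparison with the constant $\mu_0$ gives $t_0\le C\delta\sqrt{t_0}$. Replacing $\hat u$ by $\mu_j$ on $s>j+1$ gives
\[
t_{j+2}\le t_{j+1}\le C(t_j-t_{j+2})+C\delta e^{-\theta_0j}\sqrt{t_j}.
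\]
Hence $t_{j+2}\le(1-c)t_j+C\delta^2e^{-2\theta_0j}$, and $t_j\le C\delta^2e^{-6\theta j}$ for some $0<\theta\le\theta_0/3$. So $\mu_j$ converges to some $m_*$, and $\|\hat u-m_*\|_{L^2(j,j+1)}\le C\delta e^{-3\theta j}$. Comparison with the constant $m(n_0)$ gives $W(m_*)\le W(m(n_0))+C\delta$, whence $|m_*-m(n_0)|\le C\sqrt\delta$.

For almost every $s$, the value $\hat u(s)$ minimises on $\mathcal K$ the uniformly convex function
\[
U\mapsto\hat P(s,U)+\frac12\int_0^\infty\sigma\sigma'\bar K(s'-s)\qf{U-\hat u(s')}\,ds' .
\]
Its gradient at $m_*$ is $O(\delta e^{-3\theta s})$, which gives the pointwise bound. In particular $\hat u(s)$ is interior to $\mathcal K$. By symmetry the gradient at $\hat u(s)$ lies in $V_0$, so it vanishes, and this is \eqref{eqEL}. Finally $m_*$ and $m(n_0)$ are fixed by the same maps $R$ with $Re_3=e_3$, which gives the symmetry required of a layer.
\end{proof}

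\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thmStable}]
We work with $U$, the kernel $\sigma\sigma'K$ and the potential $\hat P$. Lemma \ref{lemPair} and the identity \eqref{eqFilmId} hold for this energy with the same proofs. On a film it differs from the original energy by a top load and a constant. As $\sigma\le1$, it suffices to prove \eqref{eqStable} in the new variables. Now $Z_\xi=\hat u_\xi-\mu=O(\delta e^{-3\theta s})$, $v=U-\hat u_\xi$ and $w=\mu+v$.

\emph{Step 1: the top load.} The layer is critical for the film if, for $h-1<s<h$,
\[
\nabla\Theta(s,\hat u_\xi(s))=f_\xi(s):=\int_h^\infty\sigma\sigma'\bar K(s'-s)\big(\hat u_\xi(s)-\hat u_\xi(s')\big)\,ds' .
\]
We have $f_\xi=O(e^{-3\theta h})$. The orbit $\{\hat u_\xi(s):\xi\in\me_{e_3}\}$ is a point, or a uniformly embedded circle close to $\me_{e_3}$. A reflection fixes $f_\xi$ and reverses the tangent to the orbit, so $f_\xi$ is normal to it. Thus we may take $\Theta(s,U)=f_\xi(s)\cdot(U-\hat u_\xi(s))$, where $\hat u_\xi(s)$ is the point of the orbit nearest to $U$, multiplied by a cut-off in the distance to the orbit.

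\emph{Step 2: the anchoring energy.} Replace $\psi$ by $\psi^\flat$ in $\hat P$ and $\hat P^0$. This lowers the energy and does not change it near the layer. If $T$ is large, \eqref{eqRef} still holds on the bounded set where $w$ takes its values. Put
\[
\Xi(s,w)=\hat P(s,w+Z_\xi(s))-\hat P^0(s,w),\qquad\hat r_0(s,v)=\Xi(s,\mu+v)-\Xi(s,\mu)-\nabla\Xi(s,\mu)\cdot v .
\]
Then \eqref{eqFilmId} gives, for any field $\xi$,
\begin{equation}\label{eqHat}
F_h(b)-F_h(u)\ge B+\int_D\hat r_0+\iint r-Ce^{-\theta h}\int_D|v|^2,
\end{equation}
where $B=\int_D\hat P^0(s,w)+\frac14\iint\sigma\sigma'K\qf{w-w'}$ and $|r|\le C\delta e^{-3\theta s}|\xi-\xi'|\Lambda$.

The function $\Xi$ is $O(\delta e^{-3\theta s})$ in $C^3$, and it equals $\delta\hat P^1+\nabla\hat P^0\cdot Z_\xi+O(\delta^2e^{-3\theta s})$ in $C^2$. Let $\bar\Xi=\int_0^\infty\Xi\,ds$. Since $\nabla\hat P^0=0$ on $\mm$, the restriction of $\bar\Xi$ to $\mm$ is $\delta W+O(\delta^2)$ in $C^2$. Integrating the equation of the layer over $s$ gives $\nabla\bar\Xi(\mu)=0$. We claim that
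\begin{equation}\label{eqAnchor}
\int_0^\infty\hat r_0(s,v)\,ds=\bar\Xi(w)-\bar\Xi(\mu)\ge c\delta|v|^2-C\delta\dist(w,\mm)^2\quad\text{if }\dist(w,\me_{e_3})\ge\tfrac12|v| .
\end{equation}

First let $w\in\mm$, assuming only that $\dist(w,\me_{e_3})\ge\frac13|v|$. For small $|v|$, a fixed proportion of $v$ is transverse to $\me_{e_3}$. The bound then follows from Taylor's theorem at $\mu$, since $W''(\alpha_0)>0$ and $\alpha\to\alpha_0$. For $|v|$ bounded away from zero it follows from uniqueness of $\alpha_0$.

For general $w$, the claim is immediate from $|\hat r_0|\le C\delta e^{-3\theta s}|v|^2$ if $\dist(w,\mm)\ge|v|/10$. Otherwise apply the first case to the nearest point of $\mm$. Moving $w$ there changes $\bar\Xi$ by at most $C\delta|v|\dist(w,\mm)$, and Young's inequality gives \eqref{eqAnchor}.

\emph{Step 3: the choice of $\xi$.} Let $\ell_0$ be large and $\ell\ge\ell_0$. Divide the base of the film into equal squares $\mathsf T$ with side between $\ell_0$ and $2\ell_0$. On each square take $\xi$ constant, minimising $|v_{\mathsf T}|$, where $v_{\mathsf T}$ is the mean of $v$ over $\mathsf T\times(0,1)$. Put $w_{\mathsf T}=\mu+v_{\mathsf T}$. For any $\mu'\in\me_{e_3}$, minimality gives
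\[
|w_{\mathsf T}-\mu'|\ge|v_{\mathsf T}|-C\delta|\mu-\mu'|\ge(1-C\delta)|v_{\mathsf T}|-C\delta|w_{\mathsf T}-\mu'| .
\]
So \eqref{eqAnchor} applies to $v_{\mathsf T}$. Let $Y=\sum_{\mathsf T}|\mathsf T||v_{\mathsf T}|^2$. Chaining as in Lemma \ref{lemPoincare} gives, for $0\le j\le h-1$,
\begin{equation}\label{eqSquares}
\begin{gathered}
\sum_{\mathsf T}\int_{\mathsf T\times(j,j+1)}|w-w_{\mathsf T}|^2\le C(\ell_0^2+j)B,\\
\sum_{\mathsf T}|\mathsf T|\dist(w_{\mathsf T},\mm)^2+\sum_{\mathsf T,\mathsf T'\text{ adjacent}}|\mathsf T||w_{\mathsf T}-w_{\mathsf T'}|^2\le C\ell_0^2B .
\end{gathered}
\end{equation}
Over $\mathsf T$ we have $v-v_{\mathsf T}=w-w_{\mathsf T}$, and
\[
|\hat r_0(s,v)-\hat r_0(s,v_{\mathsf T})|\le C\delta e^{-3\theta s}\big(|v_{\mathsf T}|+|v-v_{\mathsf T}|\big)|v-v_{\mathsf T}| .
\]
With \eqref{eqAnchor} and Young's inequality this gives $\int_D\hat r_0\ge c\delta Y-C\delta\ell_0^2B$ for large $h$.

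The term $r$ vanishes unless its two points lie over different squares, and this concerns a proportion $O(1/\ell_0)$ of each square. There $|\xi-\xi'|\le|v_{\mathsf T}|+|v_{\mathsf T'}|+|w_{\mathsf T}-w_{\mathsf T'}|$. Hence
\[
\iint|r|\le C\delta\big(Y/\ell_0+\ell_0^2B\big).
\]
Fix $\ell_0$ large, and then take $\delta$ small. The first three terms on the right of \eqref{eqHat} add up to at least $\frac12B+c\delta Y$. By \eqref{eqSquares}, $N_h\le C(hY+\ell_0^2h^2B)$. So \eqref{eqStable} holds with $k=3$ for all $h$ that are large depending on $\delta$.
\end{proof}

\section{Application to the Oseen-Frank model}\label{secOF}

We first identify the saddle-splay constant for planar anchoring. Let $N=n\otimes n$. Then $\tr(\nabla n)^2-(\dv n)^2=N_{ij,k}N_{ik,j}-N_{ij,j}N_{ik,k}$. For any smooth matrix field $N$, the integral of the latter expression over $\Omega$ is
\[
\int_\Sigma\Big((N\nu)_i\,\nabla^\Sigma_kN_{ik}-N_{ik}\nabla^\Sigma_k(N\nu)_i-N_{ij}N_{ik}S_{jk}\Big),
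\]
where $\nabla^\Sigma$ is the tangential gradient. By density this holds in $W^{1,2}$, with the pairing of $H^{1/2}$ and $H^{-1/2}$. If $n\cdot\nu=0$ it equals $-\int_\Sigma\II(n,n)$. So the term $\kappa_2\int_\Sigma\II(n,n)$ in $\mg$ has the effect of replacing $K_{24}$ by $K_{24}^{\rm eff}=K_{24}-2\kappa_2$.

For Q-tensors, frame indifference gives
\begin{equation}\label{eqMoments}
\int K(z)\qf Q\,(z\cdot\tau)^2dz=L_1|Q|^2|\tau|^2+L_2|Q\tau|^2\qquad(\tau\in\R^3)
\end{equation}
for some constants $L_1,L_2$. The tensor $L$ is symmetric in its two derivative indices, so
\[
L\nabla Q\cdot\nabla Q=L_1|\nabla Q|^2+\tfrac12L_2\big(Q_{ij,j}Q_{ik,k}+Q_{ij,k}Q_{ik,j}\big).
\]
Substituting $Q=a_\infty(n\otimes n-\frac13I)$ gives
\begin{equation}\label{eqConstants}
K_2=a_\infty^2L_1,\qquad K_1=K_3=K_2+\tfrac12a_\infty^2L_2,\qquad K_{24}=\tfrac12(K_1+K_2).
\end{equation}
Thus the bulk tensor $L$ satisfies the Nehring-Saupe relation.

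\begin{proof}[Proof of Theorem \ref{thmMS}]
Write \eqref{eqKernel} as $K^0+\delta K^1$, so that $X^1=\frac12K^1\qf Q$. The integral of a frame indifferent kernel on traceless symmetric matrices is a multiple of the identity, so $c_1$ can be chosen as stated. Extend $\sigma$ by zero. The two terms of $W$ combine to
\[
W(n)=\frac14\int K^1(z)\qf{m(n)}\,\varpi(z_3)\,dz,\qquad\varpi(t)=\int_\R\big(\sigma(s+t)-\sigma(s)\big)^2ds .
\]
In terms of Legendre polynomials, up to a radial function independent of $n$,
\[
K^1(z)\qf{m(n)}=a_\infty^2g(z)\Big(\big(\tfrac29c_2+\tfrac8{63}c_3\big)P_2(n\cdot\hat z)+\tfrac8{35}c_3P_4(n\cdot\hat z)\Big).
\]
By the Funk-Hecke formula, up to a constant,
\[
W=a_\infty^2\Big(\big(\tfrac1{18}c_2+\tfrac2{63}c_3\big)I_2P_2(\cos\alpha)+\tfrac2{35}c_3I_4P_4(\cos\alpha)\Big),\qquad I_l=\int g(z)P_l(\hat z_3)\varpi(z_3)\,dz .
\]
By Lemma \ref{lemMS}, $\varpi(t)\to|t|$ uniformly on $[-1,1]$ as $\beta\to\infty$. Since $\int_0^1tP_2(t)\,dt=\frac18$ and $\int_0^1tP_4(t)\,dt=-\frac1{48}$, we have $I_2>0>I_4$ for large $\beta$.

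If $c_3=0$, then $W$ has a nondegenerate minimum at $\pi/2$ when $c_2>0$, and at $0$ when $c_2<0$. In this case $L_2=\frac2{15}\delta c_2\int g|z|^2$, so $K_1-K_2$ is a positive multiple of $\delta c_2$. This proves part 1. For part 2, choose $c_2,c_3$ so that $W$ equals $(\cos^2\alpha-\cos^2\alpha_0)^2$ up to a constant. In both parts Theorem \ref{thmStable} provides the stable layer.

For part 3 we compute $\kappa_2$ from \eqref{eqKappa}, taking $H=0$. For a given $u$ the formula is linear in $(K,X)$. The isotropic part $(K^0,X^0)$ contributes nothing for any $u$: its second term is a multiple of $H$, and its third has an integrand that is odd in $\zeta$. In the part $\delta(K^1,X^1)$ we may replace $u_\xi$ by $\sigma\mu$ with an error $O(\delta^2)$, by Proposition \ref{propLayer}. Put
\[
f(z)=\delta K^1(z)\qf\mu,\qquad\phi(t)=\int_{\nu^\perp}\II(\zeta,\zeta)f(\zeta+t\nu)\,d\zeta .
\]
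The function $\phi$ is even, and the second term of \eqref{eqKappa} is $\frac14\int_0^\infty\sigma^2\phi$. For the third, frame indifference gives
\[
2\delta K^1(z_0)\mu\cdot[A_\zeta]\mu=-\nabla f\cdot A_\zeta z_0=-\II(\zeta,\zeta)\,\partial_\nu f+(s'-s)S\zeta\cdot\nabla f .
\]
The last term integrates to zero in $\zeta$, because $H=0$. So the third term is
\[
\frac18\int_0^\infty\!\!\int_0^\infty\big(\sigma(s)^2-\sigma(s')^2\big)\frac{d\phi}{dt}(s'-s)\,ds'ds=\frac14\int_0^\infty(1-\sigma^2)\phi .
\]
The profile $\sigma$ cancels in the sum, which is $\frac14\int_0^\infty\phi=\frac18\int_\R\phi$. We evaluate this by \eqref{eqMoments} in the principal directions of $S$, using $|\mu\tau|^2=a_\infty^2(\frac13(n\cdot\tau)^2+\frac19)$ for unit $\tau$. The result is $\frac1{24}a_\infty^2L_2\,\II(n,n)$. By \eqref{eqConstants},
\[
\kappa_2=\frac{K_1-K_2}{12}+O(\delta^2),\qquad K_{24}^{\rm eff}=\frac{K_1+K_2}2-\frac{K_1-K_2}6+O(\delta^2)=\frac{K_1+2K_2}3+O(\delta^2).
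\]

Finally keep the kernel \eqref{eqKernel} fixed, and apply case (A) of Theorem \ref{thmStable} to the wall $X(z,Q)=\delta'g(z)\,\hat z\cdot Q\hat z$. Its function $W$ is a positive multiple of $P_2(\cos\alpha)$, so the anchoring is planar for small $\delta'>0$. Both $X$ and $u-m_*$ are $O(\delta')$, so \eqref{eqKappa} gives $\kappa_2=O(\delta')$. Hence $K_{24}^{\rm eff}\to\frac12(K_1+K_2)$ as $\delta'\to0$.
\end{proof}

\end{document}
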